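\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4}

\begin{document}
\title{How much persistent power a mesoscopic quantum ring can give}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the persistent current of a ring with arbitrary interactions, disorder and environment is dominated, in convex order, by the current of the ideal loop with the same inductance and temperature. Hence a ring in equilibrium can give only a finite work $W$, and a ring cut and closed reversibly at a rate $\omega$ and a dc voltage $V$ can give at most the power $W\min(\omega,|V|/\Phi_0)$, which is paid by the switch. The constant $W$ is found explicitly and is optimal for every temperature and particle number. It decays exponentially with the circumference, whereas Bloch's argument gives only an inverse first power.
\end{abstract}

\maketitle

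It was argued in \cite{Nik04} that a persistent current $I_p$ observed at a resistance $R>0$ \cite{LP} implies a usable equilibrium dc power $RI_p^2$, and thus a violation of the second law. The argument considers an ideal loop with the levels
$$E_n=\frac{(n\Phi_0-\Phi)^2}{2L}, \eqno{(1)}$$
which is switched between a closed and a cut state \cite{Nik01}. The claim has been maintained since \cite{Nik22,Nik26}. It cannot be strengthened as it stands, because it is false for a Gibbs state: no cyclic process extracts work from such a state \cite{PW}. The dc voltage measured on asymmetric loops \cite{Dub} can be described as rectified noise \cite{Berger}. But this objection leaves the quantitative questions open. How much ordered motion can a ring have at a temperature $T$, and how much dc power can be obtained by switching it? I give below the optimal answers for an arbitrary interacting ring. The model (1) turns out to be the extremal case.

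The general limits known on the persistent current descend from a variational argument of Bloch, published by Bohm \cite{Bohm}. Vignale \cite{Vignale} made it a rigorous bound for toroidal conductors, and Geller \cite{Geller} included the self-inductance. For a thin ring their result has the form $|I_p|\le\Phi_0/2L$. It does not depend on $T$, and at a fixed density it falls as $1/l$ with the circumference $l$. The versions for general lattice models \cite{TK,Watanabe} give the same order $1/l$ at $T>0$. A faster decay has been proved for gapped ground states \cite{BF}, and an exponential thermal decay has been calculated for special models, such as free electrons and the Luttinger liquid \cite{Cheung,Loss}. Such examples do not settle the general case, since interactions can even make the current grow with temperature \cite{Patu}. The variational argument compares the Gibbs state with one boosted copy of itself. I use instead Stahl's theorem \cite{Stahl}, conjectured by Bessis, Moussa and Villani \cite{BMV}, together with a classical property of heat flow on a circle \cite{Polya}.

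By a {\it ring} I shall mean any family of Hamiltonians
$$H(\Phi)=H_0+\Phi H_1+\Phi^2H_2,\qquad H_2\le\frac{1}{2L}, \eqno{(2)}$$
given by closed quadratic forms, bounded below and with a common domain, whose partition function $Z(\Phi)={\rm Tr}\,e^{-\beta H(\Phi)}$ is finite and has a period $\Phi_0$. Here $\beta=1/k_BT$. The free energy is $F=-k_BT\ln Z$ and the persistent current is $I_p=-dF/d\Phi$.

This definition covers $N$ nonrelativistic particles of charge $q$ and mass $m$, of any statistics, which are kept outside a cylinder of circumference $l$ containing the flux:
$$H=\sum_{i=1}^N\frac{[{\bf p}_i-q{\bf A}_0({\bf r}_i)-q\Phi\,{\bf a}({\bf r}_i)]^2}{2m}+U.$$
The azimuthal field ${\bf a}$ has the modulus $1/2\pi r\le1/l$, and ${\bf A}_0$ is any fixed background. The flux-independent term $U$ contains the interactions, the impurities and an environment of any finite size, coupled with any strength. Resistive rings are therefore included. The term linear in $\Phi$ is infinitesimally form-bounded by the kinetic energy, so for the usual stable potentials (2) holds with the kinetic inductance $L=L_k=ml^2/Nq^2$. The period is $\Phi_0=2\pi\hbar/|q|$ by gauge invariance \cite{BY}.

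A geometric inductance $L_g$ is included by making the flux in $H$ an operator $\hat\Phi$ and adding $\hat Q^2/2C_g+(\hat\Phi-\Phi)^2/2L_g$. After the unitary shift $\hat\Phi\to\hat\Phi+s\Phi$ one has $H_2\le s^2/2L_k+(1-s)^2/2L_g$. The choice $s=L_k/(L_k+L_g)$ gives (2) with $L=L_k+L_g$.

Let us put
$$\varphi=\frac{\Phi}{\Phi_0},\qquad \tau=\frac{2\pi^2Lk_BT}{\Phi_0^2}.$$
By Poisson summation the partition function of the ideal loop (1) is proportional to
$$\Theta(\varphi)=\sum_{k=-\infty}^{\infty}e^{-\tau k^2+2\pi ik\varphi}>0 .$$
Its current is given by the standard series \cite{WW}
$$I_{id}=\frac{k_BT}{\Phi_0}\frac{\Theta'}{\Theta}=\frac{2\pi k_BT}{\Phi_0}\sum_{k\ge1}\frac{(-1)^k\sin2\pi k\varphi}{\sinh k\tau}, \eqno{(3)}$$
and the difference between its largest and smallest free energy is
$$W=k_BT\ln\frac{\Theta(0)}{\Theta(1/2)}=\sum_{k=1,3,5,\dots}\frac{2k_BT}{k\sinh k\tau}. \eqno{(4)}$$

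The first result is the following. {\it For every ring, every $T>0$ and every convex function $G$,
$$\int_0^{\Phi_0}G(I_p)\,d\Phi\le\int_0^{\Phi_0}G(I_{id})\,d\Phi . \eqno{(5)}$$
For a strictly convex $G$ equality holds only if $I_p$ is a translate of $I_{id}$.} The choices $G(I)=I^2$ and $G(I)=\max(I,0)$ give
$$\int_0^{\Phi_0}I_p^2\,\frac{d\Phi}{\Phi_0}\le\frac{2\pi^2(k_BT)^2}{\Phi_0^2}\sum_{k\ge1}\frac{1}{\sinh^2k\tau}, \eqno{(6)}$$
$$\max F-\min F\le\int_0^{\Phi_0}\max(I_p,0)\,d\Phi\le W. \eqno{(7)}$$

The second result concerns the power, so the process has to be specified. The ring has a switch with two positions. In the closed position it has a fixed Hamiltonian of the form (2). In the cut position its free energy does not depend on $\Phi$. The flux is a classical coordinate of the load. Between two switchings the state $\rho$, always of finite mean energy, undergoes any sequence of steps of two kinds. In a {\it work step} the flux may change, $\rho$ is transformed by an arbitrary unitary operator, and the load receives the decrease of the mean energy. This includes the Schr\"odinger evolution with any $\Phi(t)$. In a {\it heat step} the flux is fixed, and $\rho$ is transformed by an arbitrary quantum channel which preserves the Gibbs state $\gamma$. A switching consists of the same two kinds of steps, with a barrier varied instead of the flux, and its work is charged to the switch.

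Let $D_j={\rm Tr}\,\rho(\ln\rho-\ln\gamma)$ be the relative entropy at the beginning of the $j$th interval between switchings. It vanishes if the switch leaves the ring in equilibrium. {\it If the ring is closed in $M$ of the intervals, then for any $\Phi(t)$ the load receives a work
$$w\le MW+k_BT\sum_jD_j. \eqno{(8)}$$
If the voltage $V=d\Phi/dt$ is constant, the long-time mean power obeys
$$P\le W\min\Big(\omega,\frac{|V|}{\Phi_0}\Big)+k_BT\sigma,\qquad P\le P_{sw}. \eqno{(9)}$$
Here $\omega$ is the number of closings and $\sigma$ the sum of the $D_j$ per unit time, and $P_{sw}$ is the power spent by the switch. The constant $W$ is optimal for every $N$, $m$, $l$ and $T$: at $\sigma=0$ both inequalities (9) can be approached simultaneously, for any ratio of $\omega$ to $V$.}

The proof begins with a statement about matrices. A continuous function $Y$ on the real line is called exponentially convex if all matrices $[Y(t_i+t_j)]$ are positive semidefinite. By the Bernstein--Widder theorem \cite{Widder} this holds if and only if $Y(t)=\int e^{ty}d\mu(y)$ with a positive measure $\mu$, which is then unique. A finite pointwise limit of such functions is again exponentially convex. Indeed, the matrix inequalities pass to the limit, and the limit is convex and hence continuous. Stahl's theorem \cite{Stahl}, after a multiple of the identity is added to $B$, says that ${\rm Tr}\,e^{A+tB}$ is exponentially convex for all Hermitian matrices $A$ and $B$.

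The diamagnetic term in (2) requires an extension: {\it ${\rm Tr}\,e^{A+tB+t^2C}$ is exponentially convex whenever $C\ge0$.} It is obtained by enlarging the matrix, a standard device which Katsnelson \cite{Kats} combined with Stahl's theorem for scalar rational functions. Put $K=A+tB+t^2C$ and
$$X_\lambda=\left(\begin{array}{cc}A+tB&t\lambda\sqrt C\\ t\lambda\sqrt C&-\lambda^2\end{array}\right).$$
This matrix is Hermitian and affine in $t$, so Stahl's theorem applies to it. Its quadratic form on a vector $(v_1,v_2)$ is $\langle v_1,Kv_1\rangle-\|\lambda v_2-t\sqrt Cv_1\|^2$, whence $X_\lambda\le\|K\|$. Fix $t$ and $s>\|K\|$. The upper left block of $(s-X_\lambda)^{-1}$ is
$$\Big(s-A-tB-\frac{t^2\lambda^2C}{s+\lambda^2}\Big)^{-1},$$
which tends to $(s-K)^{-1}$ as $\lambda\to\infty$. The other three blocks are $O(1/\lambda)$. Thus half of the eigenvalues of $X_\lambda$ tend to those of $K$, and the rest tend to $-\infty$. Therefore ${\rm Tr}\,e^{X_\lambda}\to{\rm Tr}\,e^K$ for every $t$, which proves the extension.

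Now compress the forms (2) to the span of finitely many lowest eigenvectors of $H(0)$, and take $t=\Phi$, $A=-\beta H_0$, $B=-\beta H_1$ and $C=\beta(1/2L-H_2)\ge0$. The form norms for different $\Phi$ are equivalent by the closed graph theorem, so the eigenvectors of $H(0)$ span a form core for every $H(\Phi)$. By the min-max principle the compressed eigenvalues decrease to the true ones as the subspace grows, and the compressed partition function increases to $Z(\Phi)$. Consequently $e^{\beta\Phi^2/2L}Z(\Phi)$ is exponentially convex. After a Gaussian factor is absorbed into the measure, this reads
$$Z(\Phi)=\int e^{-\beta(\Phi-y)^2/2L}\,d\mu(y)$$
with a unique positive measure $\mu$. Since $Z$ is periodic, the translate of $\mu$ by $\Phi_0$ represents the same function, and so $\mu$ is periodic. Writing $y=(n+x)\Phi_0$ and summing over $n$, we obtain
$$Z(\Phi)\propto z(\varphi)=\int_0^1\Theta(\varphi-x)\,d\nu(x), \eqno{(10)}$$
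where $\nu$ is a probability measure on the circle. Thus {\it every ring is, at each temperature, a positive mixture of ideal loops with shifted flux.}

The description (10) is complete. Take one particle on a circle, with a conserved internal label $i$ which shifts the flux by $x_i\Phi_0$ and the energy by $\epsilon_i$. It gives $\nu\propto\sum_ie^{-\beta\epsilon_i}\delta_{x_i}$, and such measures approximate any $\nu$.

Put $u=z'/z=\Phi_0I_p/k_BT$ and $u_0=\Theta'/\Theta$. The function $u$ is an average of translates of $u_0$, but the weights depend on $\varphi$, so (5) does not follow from Jensen's inequality. We shall compare the slopes of the two functions at equal heights. By Jacobi's formula \cite{WW},
$$u_0'(\varphi)=4{\sf K}^2\left[{\rm dn}^2(2{\sf K}\varphi+{\sf K})-{\sf E}/{\sf K}\right],$$
where ${\sf K}$ and ${\sf E}$ are the complete elliptic integrals with the nome $e^{-\tau}$. Hence $u_0'$ is even and strictly increasing on $[0,1/2]$, and it has exactly two zeros $\pm\varphi_*$ per period. The odd function $u_0$ falls from its maximum $J$ to $-J$ on $[-\varphi_*,\varphi_*]$ and rises back on $[\varphi_*,1-\varphi_*]$. Each value $c\in(-J,J)$ is taken at one point $y_-(c)$ of the falling branch and one point $y_+(c)$ of the rising branch. We write $s_\pm(c)=|u_0'(y_\pm(c))|>0$.

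If $\nu$ is a point mass, then $u$ is a translate of $u_0$ and (5) is an equality. Otherwise $|u|<J$ everywhere, because $u_0$ reaches each of $\pm J$ at only one point of the circle. I claim that in this case
$$-s_-(u(\varphi))\le u'(\varphi)\le s_+(u(\varphi)) \eqno{(11)}$$
for all $\varphi$. In words, at a given current no ring has a steeper current--flux curve than the ideal loop. This can be viewed as a sharp two-sided version, for the circle, of the Li--Yau inequality \cite{LY}.

The function $\Theta$ is the heat kernel of the circle. Convolution with it does not increase the number of sign changes, counted around the circle, of a continuous function \cite{Polya,MSW}. A combination of three narrow disjoint bumps has at most two such changes, and a strict alternation of signs at four points is stable under small uniform perturbations. Letting the bumps shrink, and then passing from finite differences to derivatives, we conclude that {\it no real linear combination of $\Theta$, $\Theta'$ and $\Theta''$ takes alternating signs at four consecutive points of the circle.}

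Fix $c\in(-J,J)$. Let $y$ be one of the points $y_\pm(c)$ and $\tilde y$ the other. Choose $\xi$ and $\eta$ so that
$$f=\Theta''-\xi\Theta'-\eta\Theta$$
satisfies $f(y)=f'(y)=0$. This is possible because $\Theta\Theta''-\Theta'^2=\Theta^2u_0'$ is not zero at $y$. Since $f/\Theta=u_0'+u_0^2-\xi u_0-\eta$, we have
$$c^2-\xi c-\eta=-u_0'(y),\qquad \frac{f(\tilde y)}{\Theta(\tilde y)}=u_0'(\tilde y)-u_0'(y). \eqno{(12)}$$
In particular the analytic function $f$ is not identically zero, so its zero at $y$ has a finite order, at least two.

This order cannot be odd. If it were, the combination $g=\Theta'-c\Theta$, which has a simple zero at $y$, would give a contradiction: for a small $\varepsilon$ of the appropriate sign, $f-\varepsilon g$ would alternate in sign at four points near $y$. So the order is even, and $f$ has one sign, say positive, on both sides of $y$. If $f$ were negative somewhere else, then for a small $\varepsilon>0$ the function $f-\varepsilon\Theta$ would have the signs $+,-,+,-$ just before $y$, at $y$, just after $y$ and at that other point. Hence $f$ has a single sign on the whole circle. By (12), $f\ge0$ for $y=y_-(c)$ and $f\le0$ for $y=y_+(c)$.

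According to (10) the function $z''-\xi z'-\eta z$ is the convolution of $f$ with the positive measure $\nu$, so it has the same sign as $f$. At a point where $u=c$, the first relation (12) gives
$$\frac{z''-\xi z'-\eta z}{z}=u'+c^2-\xi c-\eta=u'-u_0'(y).$$
The two choices of $y$ give the two inequalities (11).

We can now prove (5). If $u\equiv0$, it is Jensen's inequality, because $u_0$ has zero mean. Otherwise the analytic function $u$ has a range $[c_1,c_2]\subset(-J,J)$ and finitely many critical points. For a uniformly distributed $\varphi$, the value of $u$ has the probability density
$$p(c)=\sum_{\varphi:\,u(\varphi)=c}\frac{1}{|u'(\varphi)|},$$
and the value of $u_0$ has the density $p_0=1/s_++1/s_-$ on $(-J,J)$. Every noncritical level in $(c_1,c_2)$ is crossed by $u$ at least once upwards and once downwards. So (11) gives $p\ge p_0$ almost everywhere in $(c_1,c_2)$, while $p=0\le p_0$ outside. Both densities have unit mass and zero mean. Absorb the factor $k_BT/\Phi_0$ into $G$, and let $\Lambda$ be the affine function which agrees with $G$ at $c_1$ and $c_2$. Then $G-\Lambda$ is nonpositive inside the interval and nonnegative outside it. Therefore
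$$\int G\,(p-p_0)\,dc=\int(G-\Lambda)(p-p_0)\,dc\le0 ,$$
which is the cut criterion of Karlin and Novikoff \cite{KN}. For a strictly convex $G$ the inequality is strict, since $p_0>0$ on $(c_2,J)$. The first result is proved.

The slope inequality gives also a bound at each separate flux. {\it If $Z$ is even, as it is when only the flux breaks time reversal, then
$$I_{id}(\Phi)\le I_p(\Phi)\le I_{id}(\Phi-\Phi_0/2) \eqno{(13)}$$
for $0\le\Phi\le\Phi_0/2$.} This is clear if $\nu$ is a point mass, which must then lie at $0$ or $1/2$. Otherwise (11) says that both functions $y_\pm(u(\varphi))$ have derivatives not greater than one. Evenness gives $u(0)=u(1/2)=0$, and we have $y_-(0)=0$ and $y_+(0)=1/2$. Hence $y_-(u(\varphi))\le\varphi\le y_+(u(\varphi))$ on $[0,1/2]$. The left inequality gives $u\ge u_0$ on $[0,\varphi_*]$, and the right one gives it on $[\varphi_*,1/2]$. The same argument for $u(\varphi+1/2)$ gives the upper bound in (13).

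Let us turn to the power. We use the well known balance of the nonequilibrium free energy \cite{EV}
$${\cal F}={\rm Tr}\,\rho H+k_BT\,{\rm Tr}\,\rho\ln\rho=F+k_BTD,$$
where $D\ge0$ is the relative entropy of $\rho$ with respect to $\gamma$. A work step conserves the entropy, so the work given out equals the decrease of ${\cal F}$. A heat step cannot increase ${\cal F}$, by the monotonicity of the relative entropy \cite{Lindblad}. Therefore in an interval in which the flux goes from $\Phi_j$ to $\Phi_j'$ the load receives
$$w_j\le F(\Phi_j)-F(\Phi_j')+k_BTD_j. \eqno{(14)}$$
The difference of the free energies is zero for the cut ring. For the closed ring it is at most $W$, by (7). Summation over the intervals gives (8), and so $P\le\omega W+k_BT\sigma$.

For $V>0$ the differences in (14) add up to the integral of $I_p$ over those flux values which were passed with the ring closed. In a time $t$ these values are passed once each and lie within $Vt/\Phi_0+1$ periods. By the second inequality (7), each period contributes at most $W$, however often the ring is switched and however many oscillations its current has. Hence $P\le WV/\Phi_0+k_BT\sigma$. The case $V<0$ is the same, because $I_p$ has zero mean. Finally, the balance of ${\cal F}$ over the whole process, with the switchings included, bounds $w$ by the work of the switch plus the total decrease of ${\cal F}$. This decrease is bounded uniformly in time because ${\cal F}\ge F$. So $P\le P_{sw}$, and (9) is proved.

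It remains to show that the constants are optimal. One free particle on a circle has exactly the levels (1). For $N$ bosons take the pair potential $\pi^2\hbar^2\kappa(\kappa-1)/[ml^2\sin^2(\pi x/l)]$ with $\kappa>1$, where $x$ is the separation along the circle. By Sutherland's solution \cite{Suth} the levels are, up to a constant,
$$\frac{2\pi^2\hbar^2}{ml^2}\Big[\sum_j(n_j-\varphi)^2+\kappa\sum_{i<j}(n_j-n_i)\Big]$$
with integers $n_1\le\dots\le n_N$. As $\kappa\to\infty$ only the states with equal $n_j$ keep a Boltzmann weight, and their energies are (1) with $L=L_k$. By dominated convergence $I_p\to I_{id}$ uniformly. For spinless fermions the same holds, with a shift by $\Phi_0/2$ when $N$ is even. Thus (5)--(7) cannot be improved for any $N$, $m$, $l$ and $T$.

Such a ring can be driven reversibly. A small flux step $\delta\Phi$, made from equilibrium and followed by complete thermalization, gives the work $I_p\delta\Phi+O(\delta\Phi^2)$, and a barrier can be raised and lowered in the same way. In the limit of small steps $D_j=0$ and (14) is an equality. Let $V>0$. Close the ideal loop at $\varphi=-1/2$, cut it at $\varphi=0$, and keep it cut until $\varphi=1/2$. The load receives $W$ in this period. If $F_{cut}$ is the free energy of the cut ring, the switch spends $F(-\Phi_0/2)-F_{cut}$ on closing and $F_{cut}-F(0)$ on cutting, in total also $W$. For $\omega\le V/\Phi_0$ do this in a fraction $\omega\Phi_0/V$ of the periods, and leave the ring cut in the others. For $\omega>V/\Phi_0$ do it in every period, and make the spare switchings in pairs at a fixed flux, where they cost nothing. In both cases $P=P_{sw}=W\min(\omega,V/\Phi_0)$. Physically this limit is reached when the driving is slow compared with the relaxation. The second result is proved.

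These results can be compared with the earlier bounds. Since $\sinh k\tau>k\tau$, the constant (4) is always smaller than its zero-temperature value $\Phi_0^2/8L$. Only this limit is accessible to a temperature-independent argument, and it is adequate for $\tau\ll1$. For $\tau\gg1$ we obtain
$$W\simeq4k_BTe^{-\tau},\quad |I_p|\le\max I_{id}\simeq\frac{4\pi k_BT}{\Phi_0}e^{-\tau}.$$
Already at $\tau=10$ the work is smaller than $\Phi_0^2/8L$ by a factor of more than a thousand. For $L=L_k$ one has $\tau=ml^2k_BT/2N\hbar^2$, which is proportional to $l$ at a fixed number of particles per unit length. The $1/l$ law is thus replaced, at any $T>0$, by an exponential law with the best possible rate. One reservation is needed. The bound of \cite{Vignale} contains the mean of $1/r^2$, whereas $L_k$ contains its maximum, so for a wide ring at a low temperature that bound can still be the smaller one.

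We can now return to the persistent power. The quantity $RI_p^2$ of \cite{Nik04} has, for a given $R$, a flux average limited by (6), but it is not a power which can be delivered. When the connectivity is changed only by thermal fluctuations, the fluctuating link and its environment belong to $H$, and there is no external switch. Then $M=1$ and $D_1=0$ in (8). The total work is at most $W$, however long one waits, and by (14) it is not positive if the flux returns to its initial value. With an external switch and $\sigma=0$, a resistor $R$ fed at a constant voltage takes $P=V^2/R$, and (9) gives
$$P\le\min\left[\omega W,\;R\,(W/\Phi_0)^2\right].$$
This is the correct counterpart of $RI_p^2$, and all of it is supplied by the switch. At a static flux (9) reduces to $P\le k_BT\sigma$. Within the present description, any dc power obtained in that case is due to a switch which drives the ring out of equilibrium. I have not calculated $\sigma$ for the experiments \cite{Dub}, since it depends on the noise which acts on the loops.

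The representation (10) bears also on the question of macroscopic superposition \cite{LG}, with which \cite{Nik04} ends. It shows that the equilibrium current of any quantum ring equals $(\overline y-\Phi)/L$, where $y$ is a classical flux variable with the positive weight $e^{-\beta(\Phi-y)^2/2L}d\mu(y)$. No equilibrium current--flux curve taken at one temperature can therefore distinguish a superposition of current states from a classical mixture, unless further information on $\mu$ is available. The measure $\mu$ does, however, depend on the temperature. Which families of measures can come from a single Hamiltonian is left open here.

\end{document}
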